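\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Diag}{Diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

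\title{The sharp straight-and-spaced criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly how straight and how spaced a sequence in a symmetric space of noncompact type must be for a simple root of its vector-valued distance to grow linearly, and we find the optimal rate of growth.
The answer is a single inequality, valid for every semisimple group, every simple root and every type of $\zeta$-angle.
It replaces Riestenberg's criteria for certifying projective Anosov subgroups of $\SL(d,\R)$ and $\SL(d,\C)$.
\end{abstract}

\keywords{Anosov subgroups, symmetric spaces, local-to-global principle, comparison geometry}

\maketitle

\section{Introduction}

The \emph{Anosov} property of Labourie \cite{Lab06} and Guichard-Wienhard \cite{GW12} can be certified by a finite computation.
This was discovered by Kapovich-Leeb-Porti \cite{KLP14,KLP25}, whose argument rests on a statement about sequences in the symmetric space: if consecutive points are far apart and consecutive segments are nearly aligned, then the sequence is globally well behaved.
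The cost of the computation depends on how far apart and how nearly aligned they have to be.

Explicit constants were first given by Riestenberg \cite{Rie25}.
In \cite{Rie24} he obtained far better ones for the first singular value gap in $\SL(d,\R)$ and $\SL(d,\C)$.
The main theorem there says that an $\epsilon$-straight and $S$-spaced sequence is $d_\alpha$-undistorted (Definition \ref{def:sequences}), provided that five auxiliary parameters can be chosen to satisfy a system of inequalities.
Its proof uses a formula for the distance to a parallel set which is special to projective space, and other groups are reached by composing with a linear representation.

\medskip

In this paper we find the exact condition, and we find it in every symmetric space of noncompact type.
Let $\alpha$ be a simple root, let $\zeta$ be the direction in the Weyl chamber used to measure straightness, and let $\omega>0$ be the angle between $\zeta$ and the wall $\ker\alpha$.
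Our main result, Theorem \ref{thm:main}, says that all $\epsilon$-straight and $S$-spaced sequences are $d_\alpha$-undistorted \emph{if and only if}
\begin{equation}\label{eq:criterion}
    \sin(\epsilon/2) < \sin(\omega)\tanh(S/2).
\end{equation}
When this holds, $d_\alpha(x_i,x_j)\ge (j-i)\ell$ for $i<j$, where $\ell>0$ is defined by
\begin{equation}\label{eq:rate}
    \cosh(\ell/2)=\cosh(S/2)\sqrt{1-\frac{\sin^2(\epsilon/2)}{\sin^2(\omega)}},
\end{equation}
and no larger slope is possible.
In the setting of \cite{Rie24} the criterion reads
$$ \big(1+(d-1)\cos\epsilon\big)\cosh^2(S/2)>d .$$
For the surface group examined there, the slope improves from about $0.26$ to about $2.64$.
We deduce Theorem \ref{thm:main} from Theorem \ref{thm:reverse}, which gives the best constant in the reverse triangle inequality for $d_\alpha$ when each segment and each angle has its own bound.

\medskip

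The rank one case should not be regarded as new.
The threshold and the rate, expressed through Gromov products, appear in Oreg\'on-Reyes' polygonal Schur theorem for $\mathrm{CAT}(-1)$ spaces \cite{OR19}.
For matrix products, estimates of the same kind go by the name of the avalanche principle \cite{GS01,DK15}, and explicit constants are given in \cite{HLS18}.
For smooth immersions in higher rank, Davalo \cite{Dav23} obtains undistortion from a bound on the second fundamental form.
We are not aware of an earlier determination of the threshold or the rate in higher rank.

For the first gap in $\SL(d,\K)$ our lower bound has a short proof by invariant cones, which we give in Remark \ref{rem:linear}.
The general case does not follow from it, because passing to a linear representation can enlarge the relevant angles.
Instead we open up the chain gradually, as in Cauchy's arm lemma and in \cite{OR19}.
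At each stage we take a chain which minimizes $d_\alpha(x_0,x_n)$.
The Lagrange multiplier of this problem is a Killing field, and we compare it with the translation along the chord of a convex hyperbolic polygon.
The comparison is made possible by an inequality for geodesics in flag manifolds, Lemma \ref{lem:speed}.
As in \cite{Rie24}, the conclusion concerns the growth of $d_\alpha$; we do not estimate the distance from the sequence to a Weyl cone.

\section{Symmetric space conventions}

The structure theory used below can be found in \cite{Hel78}.

\subsection{The metric and the root pseudometric}

Let $\X=G/K$, where $G$ is a connected linear semisimple Lie group without compact factors and $K$ is the stabilizer of a basepoint $o$.
Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, and let $x\mapsto x^*$ be the linear map equal to $-1$ on $\fk$ and to $+1$ on $\fp$.
The metric on $T_o\X=\fp$ extends to an invariant symmetric bilinear form $B$ on $\fg$, and $\ip{x}{y}=B(x,y^*)$ is an inner product for which $\ad x^*$ is the adjoint of $\ad x$.
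We abbreviate $\Ad(k)x$ to $kx$ when $k\in K$.

Fix a maximal abelian subspace $\fa\subset\fp$ and a closed Weyl chamber $\fa^+$.
The Cartan projection $\mu\colon G\to\fa^+$ is defined by $g\in K\exp(\mu(g))K$, and it is locally Lipschitz.
The vector-valued distance is $\vec d(go,g'o)=\mu(g^{-1}g')$.
We use the following consequence of Kostant's convexity theorem \cite{Kos73}.

\begin{fact}\label{fact:trace}
If $A,A'\in\fa$ lie in a common closed Weyl chamber, then $\ip{A}{kA'}\le\ip{A}{A'}$ for all $k\in K$.
\end{fact}

Fix a simple restricted root $\alpha$ and set $d_\alpha=\alpha\circ\vec d$.
This function is not symmetric in general.
Rescaling the metric changes neither $d_\alpha$ nor any angle, so we normalize by
$$ |\alpha|=1 ,$$
and we write $H_\alpha\in\fa$ for the unit vector dual to $\alpha$.

\subsection{The grading}

Let $Z\in\fa^+$ be the vector on which $\alpha$ equals $1$ and the other simple roots vanish, and let $K_Z$ be its stabilizer in $K$.
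The eigenspaces of $\ad Z$ give an orthogonal grading $\fg=\bigoplus_{j\in\mathbb Z}\fg_j$.
Every element of $\fg_0\cap\fp$ is $K_Z$-conjugate to an element of $\fa$.

\begin{lemma}[Lengths of roots]\label{lem:roots}
If $\beta$ is a root with $\beta(Z)>0$, then $|\beta|\le\beta(Z)$.
\end{lemma}

\begin{proof}
If $2\alpha$ is not a root, then $\alpha^\vee$ is a simple coroot and its coefficient in $\beta^\vee$ is $\beta(Z)/|\beta|^2$.
This is a positive integer, so $|\beta|^2\le\beta(Z)\le\beta(Z)^2$.
Otherwise the component of $\alpha$ has type $BC_r$, and in standard coordinates $\alpha=e_r$ and $Z=\sum e_i$.
Then $\beta$ is one of $e_i$, $e_i+e_j$, $2e_i$, and the claim is clear.
\end{proof}

\subsection{The flag manifold}\label{sec:flag}

Let $F=KZ\subset\fp$, with the induced Riemannian metric and its distance function $d_F$.
The normal space at $Y\in F$ is the centralizer of $Y$ in $\fp$.
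Consequently, if $c$ is a geodesic of $F$ then $[c,c'']=0$, so the \emph{momentum} $[c,c']\in\fk$ is constant.

For $Y\in F$ let $J_Y$ be the operator on $\fg$ equal to $+1$, $0$, $-1$ on the positive, zero and negative eigenspaces of $\ad Y$.
It maps $\fk$ into $\fp$.

\subsection{\texorpdfstring{$\zeta$}{zeta}-directions}\label{sec:zeta}

Fix a unit vector $\zeta\in\fa^+$ with $\alpha(\zeta)>0$, and define $\omega\in(0,\pi/2]$ by $\sin\omega=\alpha(\zeta)$.
We do not require $\zeta$ to be invariant under the opposition involution $\iota$.

A segment $xy$ is \emph{$\zeta$-regular} if each simple root which is positive on $\zeta$ is positive on $A=\vec d(x,y)$.
In that case write $x=go$ and $y=g\exp(A)o$.
The vectors $g\zeta\in T_x\X$ and $g\exp(A)\zeta\in T_y\X$ do not depend on the choice of $g$, and we call them the \emph{initial} and \emph{final $\zeta$-directions} of $xy$.

\begin{example}\label{ex:SL}
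The setting of \cite{Rie24} is $G=\SL(d,\K)$ with $\K=\R$ or $\C$, $\alpha\circ\mu=\log(\sigma_1/\sigma_2)$ and $\zeta=Z/|Z|$.
Here $\sin^2\omega=\frac{d}{2(d-1)}$.
If $|\ip{ke_1}{e_1}|=\cos\phi$ with $\phi\in[0,\pi/2]$, then $d_F(Z,kZ)=2\phi$ and
$$ 1+(d-1)\cos\measuredangle(\zeta,k\zeta)=d\cos^2\phi .$$
\end{example}

\subsection{The hyperbolic plane of the root}\label{sec:plane}

Choose $E\in\fg_\alpha$ with $|E|^2=1/2$.
Then $(2H_\alpha,2E,2E^*)$ is an $\mathfrak{sl}_2$-triple commuting with $\ker\alpha$.
The associated homomorphism $\SL(2,\R)\to G$ sends $\Diag(e^{s/2},e^{-s/2})$ to $\exp(sH_\alpha)$, and sends the rotation by $r/2$ to $k(r)=\exp(r(E^*-E))$.
Since $k(r)$ rotates $H_\alpha$ by the angle $r$ and fixes $\ker\alpha$, for $r\in[0,\pi]$ we have
\begin{equation}\label{eq:model}
    d_F(Z,k(r)Z)\le r, \qquad |k(r)\zeta-\zeta|=2\sin(\omega)\sin(r/2).
\end{equation}

\section{Angles and Killing fields}

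This section collects the estimates needed for the main theorem.
The structure of the root system enters through Lemma \ref{lem:roots} and Lemma \ref{lem:speed}.

\subsection{From \texorpdfstring{$\zeta$}{zeta}-angles to distances in the flag manifold}

The second half of the next proof is the usual comparison of arcs with chords in a set of positive reach, see \cite{BLW19}.

\begin{lemma}[Angle-to-distance estimate]\label{lem:angle}
Suppose $\sin(\epsilon/2)=\sin(\omega)\sin(\phi)$, where $\epsilon\in[0,\pi]$ and $\phi\in[0,\pi/2)$.
If $k\in K$ satisfies $\measuredangle(\zeta,k\zeta)\le\epsilon$, then $d_F(Z,kZ)\le2\phi$.
\end{lemma}

\begin{proof}
Write $\zeta=\sin(\omega)Z+\zeta'$ with $\zeta'\in\fa^+$.
The quantity $\frac12|\zeta-k\zeta|^2=\ip{\zeta}{\zeta-k\zeta}$ expands into four terms, each nonnegative by Fact \ref{fact:trace}.
Keeping one of them gives $\sin(\omega)|Z-kZ|\le|\zeta-k\zeta|$, so $|Z-kZ|\le2\sin\phi$.

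Next we claim that for $Y,Y'\in F$ and any unit normal $\nu$ at $Y$,
$$ \ip{\nu}{Y'-Y}\le\tfrac12|Y'-Y|^2 .$$
We may assume that $Y=Z$ and $\nu\in\fa$.
By Lemma \ref{lem:roots}, no root takes opposite signs on $Z$ and $Z+\nu$, so they lie in a common closed chamber.
Fact \ref{fact:trace} gives $\ip{Z+\nu}{Y'-Z}\le0$, which is the claim.

Let $\delta(Y)=|Y-Z|$.
By the claim, the gradient of $\delta$ on $F$ has norm at least $\sqrt{1-\delta^2/4}$ where $0<\delta<2$.
So $2\arcsin(\delta/2)$ decreases at rate at least $1$ along the unit-speed downward gradient curve starting at $kZ$.
This curve reaches $Z$ after length at most $2\phi$.
\end{proof}

\subsection{The first variation of a root}

The function $\alpha\circ\mu$ need not be differentiable where it is positive, but a one-sided estimate is enough for us.

\begin{lemma}[First variation]\label{lem:variation}
Let $g\in G$ satisfy $\alpha(\mu(g))>0$.
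There is a unit vector $\xi\in\fp$ with $\Ad(g^{-1})\xi\in\fp$ such that for each smooth curve $g(h)$ with $g(0)=g$,
$$ \alpha(\mu(g(h)))\le\alpha(\mu(g))+h\,B\big(\xi,g'(0)g^{-1}\big)+O(h^2).$$
\end{lemma}

\begin{proof}
Multiplying on both sides by elements of $K$, we may assume $g=\exp A$ with $A\in\fa^+$.
We take $\xi=H_\alpha$.
Write $g(h)\in\exp(P(h))K$ with $P(h)\in\fp$, so that $A(h)=\mu(g(h))$ is the $K$-conjugate of $P(h)$ in $\fa^+$.
Since $H_\alpha$ commutes with $A$, the formula for the differential of $\exp$ gives $B(H_\alpha,g'(0)g^{-1})=\ip{H_\alpha}{P'(0)}$.

The vector $A/\alpha(A)-H_\alpha$ lies in $\fa^+$, because distinct simple roots have nonpositive inner product.
Fact \ref{fact:trace} and the equality $|A(h)|=|P(h)|$ yield
$$ \alpha(A)\ip{H_\alpha}{A(h)-P(h)}\le\ip{A}{A(h)-P(h)}=\tfrac12|P(h)-A|^2-\tfrac12|A(h)-A|^2\le\tfrac12|P(h)-A|^2 .$$
Hence $\alpha(A(h))\le\ip{H_\alpha}{P(h)}+O(h^2)$.
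\end{proof}

\subsection{Geodesics in the flag manifold}

If $M$ is the momentum of a geodesic $c$, then $M$ lies in the image of $\ad c(t)$ for each $t$.
So $J_{c(t)}M$ is a curve on the sphere of radius $|M|$ in $\fp$.
We bound its speed.

\begin{lemma}[Speed estimate]\label{lem:speed}
Let $c$ be a unit-speed geodesic in $F$ with momentum $M$.
Then
$$ \left|\tfrac{d}{dt}J_{c(t)}M\right|\le|M| .$$
\end{lemma}

\begin{proof}
Everything takes place in the simple ideal containing $\fg_\alpha$, so assume that $\fg$ is simple.
It suffices to treat $t=0$ and $c(0)=Z$.
Write $c'(0)=E+E^*$, where $E=\sum_{j\ge1}E_j$ with $E_j\in\fg_j$ and $|E|^2=1/2$.
Put
$$ N=\sum_j jE_j,\qquad R_l=\sum_{j\ge l}E_j/j,\qquad U=R_1^*-R_1\in\fk .$$
Then $M=N-N^*$, $J_ZM=N+N^*$ and $[U,Z]=c'(0)$.
The derivative in question is therefore $[U,J_ZM]-J_Z[U,M]$.
Its component in $\fg_0$ is $-2\sum_j[E_j,E_j^*]$, and for $l>0$ its component in $\fg_l$ is that of $-2[R_1,N^*]$.
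Since it lies in $\fp$, it equals $-2T$, where
$$ T=\sum_{i,j\ge1}\frac{\min(i,j)}{\max(i,j)}\,[E_i,E_j^*].$$
Set $b_j=|E_j|$.
As $|M|^2=2|N|^2=4|E|^2|N|^2$, we must show that
\begin{equation}\label{eq:T}
    |T|^2\le\Big(\sum_j b_j^2\Big)\Big(\sum_j j^2b_j^2\Big).
\end{equation}

For $X\in\fp$ and $x,y\in\fg$ we have $\ip{[x,y^*]}{X}=\ip{[X,x]}{y}$.
Let $\kappa_j$ be the largest length of a root with $\beta(Z)=j$, so that $\kappa_1=1$ by Lemma \ref{lem:roots}.
If $X\in\fg_0\cap\fp$, then conjugating $X$ into $\fa$ shows that $\ad X$ has norm at most $\kappa_j|X|$ on $\fg_j$.
It follows that for $x\in\fg_j$ and $y\in\fg_i$ with $i,j\ge1$,
\begin{gather}
    |[x,x^*]|\le\kappa_j|x|^2, \label{eq:moment}\\
    |[x^*,y]|^2=|[x,y]|^2+\ip{[x,x^*]}{[y,y^*]}\le|[x,y]|^2+\kappa_i\kappa_j|x|^2|y|^2. \label{eq:lower}
\end{gather}
Write $T_l$ for the component of $T$ in $\fg_l$, so $|T|^2=|T_0|^2+2\sum_{l>0}|T_l|^2$.
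By the classification of irreducible root systems, one of the following three cases occurs.

\medskip

Case 1: All roots have length at most $\sqrt2$.
Then $\ad X$ has norm at most $\sqrt2|X|$ for every $X\in\fp$.
Let $b^2=\sum_{j\ge2}b_j^2$.
Using $\min(i,j)/\max(i,j)=\min(i,j)^2/ij$, we split $T$ into three elements of $\fp$:
$$ T=[E_1,E_1^*]+\Big([R_2,E_1^*]+[E_1,R_2^*]\Big)+\Big(4[R_2,R_2^*]+\sum_{l\ge3}(2l-1)[R_l,R_l^*]\Big).$$
The first lies in $\fg_0$ and has norm at most $b_1^2$.
The second is orthogonal to $\fg_0$ and has norm at most $2\sqrt2|R_2|b_1\le\sqrt2\,bb_1$.
The third has norm at most $\sqrt2\big(4|R_2|^2+\sum_{l\ge3}(2l-1)|R_l|^2\big)=\sqrt2\,b^2$.
By Cauchy-Schwarz,
$$ |T|\le b_1\sqrt{b_1^2+2b^2}+b\cdot\sqrt2\,b\le\sqrt{b_1^2+b^2}\sqrt{b_1^2+4b^2},$$
which implies \eqref{eq:T}.

\medskip

Case 2: $2\alpha$ is a root.
Then $\fg_j=0$ for $j>2$, and $\kappa_2=2$.
By \eqref{eq:moment} and \eqref{eq:lower}, $|T_0|\le b_1^2+2b_2^2$ and $|[E_2,E_1^*]|^2\le2b_1^2b_2^2$.
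Since $T_1=\frac12[E_2,E_1^*]$,
$$ |T|^2\le(b_1^2+2b_2^2)^2+b_1^2b_2^2=(b_1^2+b_2^2)(b_1^2+4b_2^2).$$

\medskip

Case 3: $\alpha$ is the short simple root of $G_2$.
Then $\fg_j=0$ for $j>3$, $\kappa_2=1$ and $\kappa_3=\sqrt3<2$.
By \eqref{eq:lower}, for $j=1,2$ the map $\ad E_j^*$ has norm at most $\sqrt2\,b_j$ on $\fg_3$.
Taking the adjoint gives $|[E_1,E_2]|^2\le2b_1^2b_2^2$, and then $|[E_2,E_1^*]|^2\le3b_1^2b_2^2$ by \eqref{eq:lower} again.
We have $T_1=\frac12[E_2,E_1^*]+\frac23[E_3,E_2^*]$ and $T_2=\frac13[E_3,E_1^*]$, so
$$ |T|^2\le(b_1^2+b_2^2+2b_3^2)^2+\big(3b_1^2b_2^2+4b_2^2b_3^2\big)+b_1^2b_3^2 .$$
Each coefficient here is at most the corresponding one in $(b_1^2+b_2^2+b_3^2)(b_1^2+4b_2^2+9b_3^2)$.
\end{proof}

\subsection{A comparison angle for Killing fields}

Let $\xi\in\fg$ and $Y\in F$.
Let $\xi_+$ and $\xi_-$ be the components of $\xi$ in the sums of the positive and of the negative eigenspaces of $\ad Y$, and set
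$$ u=|\xi_+|^2-B(\xi_+,\xi_-),\qquad v=|\xi_-|^2-B(\xi_+,\xi_-).$$
Then $u+v=|\xi_+-\xi_-^*|^2$, and we put $m=\sqrt{(u+v)/2}$.

\begin{definition}[Comparison angle]\label{def:Phi}
Define $\Phi(\xi,Y)\in[0,\pi)$ by
$$ \tan\frac{\Phi(\xi,Y)}2=
\begin{cases}
0 & \text{if } u\le0,\\
u/\big(m+\sqrt{m^2+uv}\big) & \text{if } u>0 \text{ and } v>0,\\
\sqrt{u/2} & \text{if } u>0\ge v.
\end{cases}$$
\end{definition}

The function $\Phi$ is continuous, it satisfies $\Phi(k\xi,kY)=\Phi(\xi,Y)$ for $k\in K$, and it vanishes when $\xi\in\fp$.
The middle formula is modeled on the hyperbolic plane, where $\xi$ is a unit-speed translation and $\Phi$ is the angle at $o$ between $-Y$ and the repelling end of the axis.
The next two lemmas say that in any symmetric space $\Phi$ behaves at least as well as that angle does.

\begin{lemma}[Moving along a segment]\label{lem:go}
Let $\xi\in\fg$, and let $A\in\fa^+$ satisfy $\alpha(A)\ge s\ge0$.
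Then
$$ \tan\frac{\Phi(\Ad(e^{-A})\xi,Z)}2\le e^{-s}\tan\frac{\Phi(\xi,Z)}2 .$$
\end{lemma}

\begin{proof}
We follow $u$, $v$ and $\tau=\tan(\Phi/2)$ along the path $\Ad(e^{-tA})\xi$, $0\le t\le1$.
The term $B(\xi_+,\xi_-)$ is constant, and $\beta(A)\ge s$ whenever $\beta(Z)>0$.
Hence $\dot u\le-2s|\xi_+|^2$ and $\dot v\ge2s|\xi_-|^2$.
If $u\le0$ at $t=1$ there is nothing to prove, so we may assume $u>0$ throughout, and then also $m>0$.
Applying Cauchy-Schwarz to $u=\ip{\xi_+}{\xi_+-\xi_-^*}$ and $v=\ip{\xi_-^*}{\xi_-^*-\xi_+}$, we obtain
$$ \dot u\le-su^2/m^2,\qquad \dot v\ge sv^2/m^2 .$$
Since $v$ is nondecreasing, it is enough to prove $\dot\tau\le-s\tau$ separately on the interval where $v\le0$ and on the interval where $v>0$.

If $v\le0$ then $m^2\le u/2$, so $\dot u\le-2su$, as required.
On the quadrant $u,v>0$, the expression
$$ \frac1\tau=\frac mu+\sqrt{\frac{m^2}{u^2}+\frac vu} $$
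shows that $\tau$ increases with $u$ and decreases with $v$.
So $\dot\tau\le sW\tau$, where $W=m^{-2}(-u^2\partial_u+v^2\partial_v)$.
We compute $Wm=(v-u)/2m$, whence $W(u/m)=-u/m$ and $W(v/m)=v/m$.
As $\tau=(u/m)/(1+\sqrt{1+uv/m^2})$, this gives $W\tau=-\tau$.
\end{proof}

\begin{lemma}[Turning at a vertex]\label{lem:turn}
Let $\xi=V+M$ with $V\in\fp$, $M\in\fk$ and $B(\xi,\xi)=1$.
Let $c$ be a unit-speed geodesic in $F$, and suppose that $M$ is a multiple of its momentum.
Then $\Phi(\xi,c(t))$ and $\Phi(\xi^*,c(t))$ are $1$-Lipschitz functions of $t$, and
$$ 2\arctan|M|\le\Phi(\xi,c(t))+\Phi(\xi^*,c(t)).$$
\end{lemma}

\begin{proof}
The case $M=0$ is trivial, so assume $M\ne0$.
Decompose with respect to $\ad c(t)$.
We have $M_+=\frac12(\xi_+-\xi_-^*)$ and $V_+=\frac12(\xi_++\xi_-^*)$, and $M$ has no component in $\ker\ad c(t)$.
Therefore
$$ m=|M|,\qquad u=m^2+w,\qquad v=m^2-w,\qquad\text{where } w=\ip{V}{J_{c(t)}M}.$$
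In particular $m$ is constant.
Since $|V|^2=1+m^2$, we can write $w=m\sqrt{1+m^2}\sin\chi$, where $\chi=\frac\pi2-\measuredangle(V,J_{c(t)}M)$.
By Lemma \ref{lem:speed}, $\chi$ is a $1$-Lipschitz function of $t$.

Put $\psi=\arctan m$ and regard $\Phi$ and $\tau=\tan(\Phi/2)$ as functions of $\chi\in[-\frac\pi2,\frac\pi2]$.
The three cases of Definition \ref{def:Phi} become the following.
\begin{itemize}
\item If $\chi\le-\psi$, then $\Phi=0$.
\item If $|\chi|<\psi$, then $0<\tau<m$ and $v\tau^2+2m\tau-u=0$.
This equation says that $w=m\sin\Phi-m^2\cos\Phi=m\sqrt{1+m^2}\sin(\Phi-\psi)$.
As $0<\Phi<2\psi$, we get $\Phi=\psi+\chi$.
\item If $\chi\ge\psi$, then $\tau^2=u/2\ge m^2$, so $\Phi\ge2\psi$.
Also $4\tau\,d\tau/d\chi=m\sqrt{1+m^2}\cos\chi\le m\le\tau$, so $0\le d\Phi/d\chi\le\frac12$.
\end{itemize}
Thus $\Phi$ is $1$-Lipschitz in $\chi$, and $\Phi(\chi)+\Phi(-\chi)\ge2\psi$.
Replacing $\xi$ by $\xi^*=V-M$ replaces $\chi$ by $-\chi$, which finishes the proof.
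\end{proof}

\section{Sharp bounds for straight and spaced sequences}

We first solve an extremal problem for finite chains, and then specialize to constant bounds on the segments and angles.

\subsection{The comparison polygon}

Let $n\ge2$, $s=(s_1,\dots,s_n)\in[0,\infty)^n$ and $r=(r_1,\dots,r_{n-1})\in[0,\pi]^{n-1}$.
One should picture a chain in the hyperbolic plane with side lengths $s_i$ which turns left by $r_i$ at the $i$th vertex, and whose first and last sides have been extended to rays.
Define angles in $[0,\pi)$ recursively by
\begin{equation}\label{eq:forward}
    \theta_1=0,\qquad \tan\frac{\theta_{i+1}}2=e^{-s_{i+1}}\tan\frac{\theta_i+r_i}2 .
\end{equation}
We call $(s,r)$ \emph{admissible} if $\theta_i+r_i<\pi$ at each step $i=1,\dots,n-1$.
This condition is open, and it persists when the $r_i$ are decreased.
For admissible data we set
$$ \Delta(s,r)=\prod_{i=1}^{n-1}\frac{\cos((\theta_i+r_i)/2)}{\cos(\theta_i/2)}\in(0,1].$$
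Let $Q_i$ be the rotation of $\R^2$ by $r_i/2$ and let $D_i=\Diag(1,e^{-s_i})$.
The vector $D_iQ_{i-1}\cdots D_2Q_1e_1$ makes the angle $\theta_i/2$ with $e_1$, and following its first coordinate shows that
\begin{equation}\label{eq:entry}
    \Delta(s,r)=\ip{Q_{n-1}D_{n-1}\cdots Q_2D_2Q_1e_1}{e_1}.
\end{equation}

\begin{lemma}\label{lem:polygon}
If $(s,r)$ is admissible, then the backward recursion
\begin{equation}\label{eq:backward}
    \theta'_{n-1}=0,\qquad \tan\frac{\theta'_{i}}2=e^{-s_{i+1}}\tan\frac{\theta'_{i+1}+r_{i+1}}2
\end{equation}
defines angles such that $\Theta_i:=\theta_i+r_i+\theta_i'<\pi$.
Moreover $\frac{\partial}{\partial r_i}\,2\log\Delta=-\tan(\Theta_i/2)$.
\end{lemma}

\begin{proof}
We have $\Theta_{n-1}<\pi$.
If $\Theta_{i+1}<\pi$, then $\theta_i'\in[0,\pi)$ is defined and
$$ \tan\frac{\theta_i+r_i}2\tan\frac{\theta_i'}2=\tan\frac{\theta_{i+1}}2\tan\frac{\theta'_{i+1}+r_{i+1}}2<1,$$
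so $\Theta_i<\pi$.
In \eqref{eq:entry}, move the factors to the left of $Q_i$ onto the second $e_1$ by transposition.
The resulting vector makes the angle $-\theta_i'/2$ with $e_1$.
Hence $\Delta=C_i\cos(\Theta_i/2)$, where $C_i$, $\theta_i$ and $\theta_i'$ do not depend on $r_i$.
\end{proof}

\subsection{The reverse triangle inequality}

\begin{theorem}[Sharp reverse triangle inequality]\label{thm:reverse}
Consider all products
$$ g=a_1k_1a_2k_2\cdots k_{n-1}a_n,\qquad a_i=\exp A_i,$$
where $A_i\in\fa^+$ and $k_i\in K$ satisfy $\alpha(A_i)\ge s_i$ and $d_F(Z,k_iZ)\le r_i$.
If $(s,r)$ is admissible, then
\begin{equation}\label{eq:reverse}
    \alpha(\mu(g))\ge\sum_{i=1}^n\alpha(A_i)+2\log\Delta(s,r),
\end{equation}
and the constant $2\log\Delta(s,r)$ is optimal.
If $(s,r)$ is not admissible, then no constant works.
\end{theorem}

\begin{proof}
Let $(s,r)$ be admissible.
By continuity we may assume that every $r_i$ is positive.
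Fix the $A_i$, and for $t\in[0,1]$ let
$$ f(t)=\min\{\alpha(\mu(g)) : d_F(Z,k_iZ)\le tr_i \text{ for all } i\},\qquad \bar f(t)=\sum_i\alpha(A_i)+2\log\Delta(s,tr).$$
The minimum exists by compactness.
The function $f$ is nonincreasing.
It is Lipschitz, since $t$ can be lowered by moving each $k_iZ$ a proportional distance toward $Z$.
We want to show that $f(1)\ge\bar f(1)$.

\medskip

Step 1: Straight chains.
When $t=0$, the $k_i$ lie in $K_Z$, so $g$ centralizes $Z$.
The Cartan decomposition of this centralizer gives $g\in K_Z\exp(A)K_Z$, where $A\in\fa$ and all simple roots other than $\alpha$ are nonnegative on $A$.
The map $\Ad(g)$ preserves $\fg_1$ and stretches each of its vectors by at least $\exp(\sum\alpha(A_i))$, so the same is true of $\Ad(e^A)$.
Since $\fg_\alpha\subset\fg_1$, we get $\alpha(A)\ge\sum\alpha(A_i)\ge0$.
Thus $A=\mu(g)$, and $f(0)\ge\bar f(0)$.

\medskip

Step 2: The multiplier.
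Fix $t>0$ with $f(t)>0$, and let $k_1,\dots,k_{n-1}$ realize the minimum.
Let $\xi$ be given by Lemma \ref{lem:variation} for the corresponding $g$.
We transport it along the chain:
$$ \eta_0=\xi,\qquad \xi_i=\Ad(a_i^{-1})\eta_{i-1},\qquad \eta_i=k_i^{-1}\xi_i .$$
Then $\eta_0\in\fp$, $\xi_n\in\fp$ and $B(\xi_i,\xi_i)=1$.
Let $M_i$ be the $\fk$-component of $\xi_i$.
If the $k_i$ move along smooth curves $k_i(h)$ with $k_i'(0)k_i^{-1}=U_i\in\fk$, then Lemma \ref{lem:variation} reads
\begin{equation}\label{eq:vary}
    \alpha(\mu(g(h)))\le f(t)-h\sum_i\ip{M_i}{U_i}+O(h^2).
\end{equation}

If $k_iZ=Z$, then every small variation of $k_i$ satisfies the constraint, so $M_i=0$ by minimality.
Otherwise let $c_i$ be a minimizing unit-speed geodesic from $Z$ to $k_iZ$.
For $U\in\fk$ we have $\ip{[U,c_i]}{c_i'}=-\ip{U}{[c_i,c_i']}$.
So if $\ip{U}{[c_i,c_i']}>0$, the first variation formula for arc length shows that $e^{hU}k_i$ satisfies the constraint for small $h>0$.
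Then $\ip{M_i}{U}\le0$ by \eqref{eq:vary} and minimality.
It follows that $M_i$ is a multiple of the momentum of $c_i$.
In both cases, Lemma \ref{lem:turn} applies to $\xi_i$ and a geodesic of length at most $tr_i$ from $Z$ to $k_iZ$.

\medskip

Step 3: Propagation.
Let $\theta_i$, $\theta_i'$ and $\Theta_i$ be the angles associated to $(s,tr)$.
Since $\Phi(\eta_0,Z)=0$, Lemma \ref{lem:go} gives $\Phi(\xi_1,Z)=0=\theta_1$.
If $\Phi(\xi_i,Z)\le\theta_i$, then Lemma \ref{lem:turn} gives
$$ \Phi(\eta_i,Z)=\Phi(\xi_i,k_iZ)\le\theta_i+tr_i<\pi ,$$
and for $i<n-1$, Lemma \ref{lem:go} and \eqref{eq:forward} give $\Phi(\xi_{i+1},Z)\le\theta_{i+1}$.
By induction these bounds hold for all $i\le n-1$.

We argue in the same way from the other end, using $\xi_n^*\in\fp$ and $\eta_i^*=\Ad(a_{i+1}^{-1})\xi_{i+1}^*$.
By \eqref{eq:backward} and downward induction,
$$ \Phi(\xi_i^*,k_iZ)=\Phi(\eta_i^*,Z)\le\theta_i',\qquad \Phi(\xi_i^*,Z)\le\theta_i'+tr_i<\pi .$$
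The last assertion of Lemma \ref{lem:turn}, applied at $k_iZ$, now yields
\begin{equation}\label{eq:Mbound}
    |M_i|\le\tan(\Theta_i/2).
\end{equation}

\medskip

Step 4: Integration.
Move each $k_iZ\ne Z$ back along $c_i$ so that its distance from $Z$ is multiplied by $1-h/t$.
Its speed is at most $r_i$.
Lift this motion to $K$ with $U_i$ orthogonal to the centralizer of $k_iZ$.
The nonzero eigenvalues of $\ad(k_iZ)$ are integers, so $|U_i|\le|[U_i,k_iZ]|\le r_i$.
The new chain satisfies the constraints for $t-h$, and \eqref{eq:vary} gives
$$ f(t-h)\le f(t)+h\sum_ir_i|M_i|+O(h^2).$$
By \eqref{eq:Mbound} and Lemma \ref{lem:polygon}, for almost every $t$ with $f(t)>0$ we have
$$ f'(t)\ge-\sum_ir_i\tan(\Theta_i/2)=\bar f'(t).$$
If $\bar f(1)\le0$, then \eqref{eq:reverse} is trivial.
Otherwise $\bar f\ge\bar f(1)>0$ on $[0,1]$.
By Step 1 and integration, $f\ge\bar f$ on the closure of the interval $\{f>0\}$, so that interval is all of $[0,1]$.
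This proves \eqref{eq:reverse}.

\medskip

Step 5: Optimality.
In the notation of \S\ref{sec:plane}, take $k_i=k(r_i)$ and $A_i=s_iH_\alpha+A_0$.
Here $A_0\in\ker\alpha$ is chosen so that each simple root other than $\alpha$ is positive on every $A_i$.
Then $g$ is the product of $\exp(nA_0)$ with the image of a matrix $\bar g\in\SL(2,\R)$, and $0\le2\log\|\bar g\|\le\sum s_i$.
So $2\log\|\bar g\|H_\alpha+nA_0$ lies in $\fa^+$ and equals $\mu(g)$.
Therefore
\begin{equation}\label{eq:planar}
    \alpha(\mu(g))=2\log\|\bar g\|=\sum_is_i+2\log\|D_1Q_1D_2\cdots Q_{n-1}D_n\| .
\end{equation}
We are free to increase $s_1$ and $s_n$.
As they tend to infinity, the last norm tends to the absolute value of the upper left entry of $Q_1D_2\cdots Q_{n-1}$.
Transposing and conjugating by $\Diag(1,-1)$ identifies this entry with the right side of \eqref{eq:entry}.
So the constant is optimal for admissible data.
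For inadmissible data, let $j$ be the first index with $\theta_j+r_j\ge\pi$.
Lower $r_j$ to $\pi-\theta_j$ and all later $r_i$ to $0$.
Then the entry vanishes, and $\alpha(\mu(g))-\sum\alpha(A_i)$ tends to $-\infty$.
\end{proof}

\begin{remark}\label{rem:linear}
In the setting of Example \ref{ex:SL}, inequality \eqref{eq:reverse} has a direct proof.
Apply the factors of $g^\dagger$ to $e_1$ one at a time.
Just before $k_i^\dagger$ acts, the line spanned by the current vector makes an angle at most $\theta_i/2$ with $\K e_1$.
Indeed $k_i^\dagger$ increases this angle by at most $r_i/2$, and $a_{i+1}$ multiplies its tangent by at most $e^{-s_{i+1}}$.
So $k_i^\dagger$ multiplies the modulus of the first coordinate by at least the $i$th factor of $\Delta$.
Hence $\sigma_1(g)\ge\Delta\prod\sigma_1(a_i)$, and \eqref{eq:reverse} follows because $\sigma_1\sigma_2$ is submultiplicative.
Applying this to another group through a representation can lose the sharp constant.
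For instance, the standard representation of $\SO(n,1)$ replaces $\cos(r_i/2)$ by $\cos^2(r_i/2)$.
\end{remark}

\subsection{The main theorem}

The following notions come from \cite{KLP14}, in the form given to them in \cite{Rie24}.

\begin{definition}\label{def:sequences}
A sequence $(x_i)$ in $\X$, indexed by an interval of integers, is
\begin{enumerate}
\item \emph{$d_\alpha$-undistorted} if there are $c_1>0$ and $c_2\ge0$ with $d_\alpha(x_i,x_j)\ge c_1(j-i)-c_2$ for all $i<j$;
\item \emph{$S$-spaced} if $d_\alpha(x_{i-1},x_i)\ge S$ for all $i$;
\item \emph{$\epsilon$-straight} if its segments are $\zeta$-regular and, for all $i$, the final $\zeta$-direction of $x_{i-1}x_i$ and the initial $\zeta$-direction of $x_ix_{i+1}$ make an angle at most $\epsilon$.
\end{enumerate}
\end{definition}

In the notation of \cite{Rie24}, the last condition is $\measuredangle^{\iota\zeta,\zeta}_{x_i}(x_{i-1},x_{i+1})\ge\pi-\epsilon$.

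\begin{theorem}[Sharp straight-and-spaced criterion]\label{thm:main}
Let $\X$ be any symmetric space of noncompact type, let $\alpha$, $\zeta$ and $\omega$ be as in \S\ref{sec:zeta}, and let $S>0$ and $\epsilon\in[0,\pi]$.
\begin{enumerate}
\item Suppose $\sin(\epsilon/2)<\sin(\omega)\tanh(S/2)$, and define $\ell\in(0,S]$ by \eqref{eq:rate}.
Then every $\epsilon$-straight and $S$-spaced sequence satisfies, for all $i<j$,
$$ d_\alpha(x_i,x_j)\ \ge\ \sum_{l=i+1}^{j}d_\alpha(x_{l-1},x_l)-(j-i-1)(S-\ell)\ \ge\ S+(j-i-1)\ell .$$
In particular it is $d_\alpha$-undistorted with constants $(\ell,0)$.
\item Under the same assumption, there is such a sequence with $d_\alpha(x_0,x_n)/n\to\ell$.
\item If $\sin(\epsilon/2)\ge\sin(\omega)\tanh(S/2)$, then there is an $\epsilon$-straight and $S$-spaced sequence with $d_\alpha(x_0,x_n)=O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), define $\phi\in[0,\pi/2)$ by $\sin(\epsilon/2)=\sin(\omega)\sin(\phi)$.
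Then $\cosh(\ell/2)=\cosh(S/2)\cos\phi$, and the hypothesis says that this number exceeds $1$.
We may assume that $i=0$ and $j=n\ge2$.
Write $x_{l-1}=g_lo$ and $x_l=g_la_lo$ with $a_l=\exp\vec d(x_{l-1},x_l)$.
Then $g_{l+1}=g_la_lk_l$ for some $k_l\in K$, and
$$ \vec d(x_0,x_n)=\mu(a_1k_1\cdots k_{n-1}a_n).$$
Straightness means that $\measuredangle(\zeta,k_l\zeta)\le\epsilon$, so $d_F(Z,k_lZ)\le2\phi$ by Lemma \ref{lem:angle}.
In view of Theorem \ref{thm:reverse}, it remains to show that the data $s_l=S$, $r_l=2\phi$ are admissible, with $2\log\Delta\ge-(n-1)(S-\ell)$.

This is clear if $\phi=0$, so let $\phi>0$.
The matrix $DQ$, with $D=\Diag(1,e^{-S})$ and $Q$ the rotation by $\phi$, has determinant $e^{-S}$ and trace $2e^{-S/2}\cosh(\ell/2)$.
So it has the eigenvalue $\lambda=e^{(\ell-S)/2}$, with an eigenvector $(1,\tau)$:
$$ \cos\phi-\tau\sin\phi=\lambda,\qquad e^{-S}(\sin\phi+\tau\cos\phi)=\lambda\tau .$$
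The second equation gives $\tau>0$, because $\lambda>e^{-S}$.
Let $\theta_*=2\arctan\tau$.
The first equation gives $\theta_*+2\phi<\pi$, and the two together say that $\theta_*$ is a fixed point of \eqref{eq:forward}.
By monotonicity $\theta_l\le\theta_*$ for all $l$.
Hence the data are admissible, and each factor $\cos\phi-\tan(\theta_l/2)\sin\phi$ of $\Delta$ is at least $\lambda$.
This proves (1).

For (2) and (3), let $x_n=(\exp(SH_\alpha+A_0)k(r))^no$, with $A_0$ as in Step 5 above.
This sequence is $S$-spaced and its segments are regular.
By \eqref{eq:model}, it is $\epsilon$-straight as long as $\sin(\omega)\sin(r/2)\le\sin(\epsilon/2)$.
As in \eqref{eq:planar}, we have $d_\alpha(x_0,x_n)=2\log\|\bar g^n\|$, where $\bar g\in\SL(2,\R)$ has trace $2\cosh(S/2)\cos(r/2)$.
For (2) take $r=2\phi$, so that $\bar g$ has eigenvalues $e^{\pm\ell/2}$.
For (3) take $\sin(r/2)=\tanh(S/2)$, so that $\bar g$ has trace $2$ and $\|\bar g^n\|=O(n)$.
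\end{proof}

\begin{remark}
Part (1) implies $d_\alpha(x_i,x_j)\ge\frac{\ell}{S}\sum_l d_\alpha(x_{l-1},x_l)$.
So uniform regularity also passes from local to global.
If each step satisfies $d_\alpha\ge c\,d$, where $d$ is the Riemannian distance, then $d_\alpha(x_i,x_j)\ge\frac{c\ell}{S}\sum_l d(x_{l-1},x_l)\ge\frac{c\ell}{S}\,d(x_i,x_j)$.
\end{remark}

\section{The criterion by example}

Let $\Gamma$ be a finitely generated group with word length $|\cdot|$.
By \cite{KLP18} and \cite{BPS19}, if a representation $\rho\colon\Gamma\to G$ satisfies $\alpha(\mu(\rho(\gamma)))\ge c_1|\gamma|-c_2$ for some $c_1>0$, $c_2\ge0$ and all $\gamma$, then $\Gamma$ is word hyperbolic and $\rho$ is $\{\alpha\}$-Anosov.
A representation is Anosov for a set of simple roots when it is Anosov for each of them.

\begin{corollary}[A finite certificate]\label{cor:certificate}
Let $L\ge1$, and let $\epsilon$ and $S$ satisfy \eqref{eq:criterion}.
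Suppose that the triple $\rho(\gamma_1)^{-1}o,\ o,\ \rho(\gamma_2)o$ is $\epsilon$-straight and $S$-spaced whenever $|\gamma_1|=|\gamma_2|=L$ and $|\gamma_1\gamma_2|=2L$.
Then $\alpha(\mu(\rho(\gamma)))\ge\ell|\gamma|/L-c_2$ for some $c_2$ and all $\gamma\in\Gamma$, so $\rho$ is $\{\alpha\}$-Anosov.
\end{corollary}

\begin{proof}
Cut a geodesic word for $\gamma$ into blocks of length $L$ and a shorter remainder.
If there are at least two blocks, the orbit points at the cuts form an $\epsilon$-straight and $S$-spaced sequence, and Theorem \ref{thm:main} applies.
The remainder changes $\mu$ by a bounded amount.
\end{proof}

Theorem \ref{thm:main} applies equally to the midpoint sequences used in \cite{KLP14,Rie24}.
For a genus $2$ surface group in $\SL(3,\R)$, the floating point computation in \cite{Rie24} reports $\epsilon\approx1.03$ and $S\approx3.08$, and the constants chosen there give a slope of about $0.26$.
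With these values, \eqref{eq:rate} gives $\ell\approx2.64$.
For the same $\epsilon$, any spacing $S\ge1.3$ would be enough.

\medskip

We finish with an example that can be checked by hand.
Consider the free group on two generators, represented in $\SL(2,\R)$ by
$$ a=\begin{bmatrix}e^t&0\\0&e^{-t}\end{bmatrix},\qquad b=\begin{bmatrix}\cosh t&\sinh t\\ \sinh t&\cosh t\end{bmatrix}.$$
With $L=1$ we have $S=2t$ and $\epsilon=\omega=\pi/2$, so the criterion is $\sinh t>1$.
The commutator has trace $2-4\sinh^4t$, and it is parabolic when $\sinh t=1$.
Thus the threshold in Corollary \ref{cor:certificate} is sharp for groups as well as for sequences.

Now take $e^t=\sqrt7$, and let $\rho$ be the direct sum of this representation with the trivial one.
In \cite{Rie25} it is shown that $\rho$ remains Anosov in $\SL(3,\R)$ when the two generators are perturbed by $10^{-15309}$ in the Frobenius norm.
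We verify the same for perturbations $\rho'$ of size $10^{-7}$, using $L=10$.
We have not tried to optimize this number.

In $\SL(2,\R)$, formula \eqref{eq:rate} gives $e^{\ell/2}=(\sqrt8+1)/\sqrt7$.
By Theorem \ref{thm:main}, each reduced word $\gamma$ of length $10$ has $\sigma_1(\rho(\gamma))\ge\sqrt7\,e^{9\ell/2}>73.5$, while $\sigma_2(\rho(\gamma))=1$.

The attracting lines of $a,b,a^{-1},b^{-1}$ make angles $0,\frac\pi4,\frac\pi2,\frac{3\pi}4$ with $e_1$.
Surround each by the closed cone of half-angle $\arctan\frac14$.
Each letter maps the cones of the three letters other than its inverse into its own cone, because $\frac17\tan(\frac\pi4+\arctan\frac14)=\frac5{21}<\frac14$.
The letters are symmetric matrices, so $\gamma\gamma^T$ and $\gamma^T\gamma$ are reduced words which preserve the cones of the first and last letter of $\gamma$, respectively.
Those cones therefore contain the top left and top right singular directions of $\gamma$.
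So if $\gamma_1\gamma_2$ is reduced, the top right singular direction of $\gamma_1$ and the top left singular direction of $\gamma_2$ make an angle $\phi$ with
$$ \cos\phi\ge\cos\big(\tfrac\pi4+2\arctan\tfrac14\big)=\tfrac{7}{17\sqrt2}>0.29 .$$

The perturbation moves the generators and their inverses by at most $10^{-6}$ in operator norm.
For $|\gamma|=10$ it follows that $\|\rho'(\gamma)-\rho(\gamma)\|\le(\sqrt7+10^{-6})^{10}-7^5<0.07$.
Hence $\sigma_1(\rho'(\gamma))>73$ and $\sigma_2(\rho'(\gamma))<1.07$, so we may take $S=\log68$, for which $\cosh(S/2)>4$.
Every unit vector is sent by $\rho'(\gamma)$ to within $1.07$ of the top left singular line of $\rho(\gamma)$, and similarly for the transposes.
So each top singular direction moves by an angle at most $\arcsin(1.07/73)<0.015$, and the perturbed angles satisfy $\cos\phi>0.26$.
By Example \ref{ex:SL}, condition \eqref{eq:criterion} is equivalent to $\cosh(S/2)\cos\phi>1$.
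This holds, and Corollary \ref{cor:certificate} shows that $\rho'$ is Anosov.

\end{document}
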